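# Semiparametric posterior limits for arbitrary priors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Semiparametric Bernstein–von Mises theorems are proved under conditions that make the prior nearly invariant in the least-favorable direction. We determine how the marginal posterior for a real parameter behaves when the prior is arbitrary, except that the posterior contracts faster than $n^{-1/4}$. On average over a shrinking piece of the least-favorable submodel, the localized posterior variance is always asymptotic to the efficiency bound, however large the bias. When the marginal posterior converges at the parametric rate, its possible limits are exactly the products of the efficient Gaussian likelihood with an independent stationary random measure. Without that rate, we characterize the limits of the centered posterior. At a fixed parameter value, the Bernstein–von Mises limit holds if and only if the localized posterior mean is efficient. These results answer questions of Bickel and Kleijn on the failure of integral local asymptotic normality. The exponent $1/4$ is sharp, and nonclassical limits are shown to occur for fixed Gaussian priors in the symmetric location problem.

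## 1. Introduction

The theory of efficiency rests on theorems of two kinds. Those of the first kind say that a particular procedure attains the information bound. Those of the second kind describe what any procedure can do. The central one is due to Hájek [13].

**Theorem 1.1** (Convolution theorem). *Let a model with real parameter $\theta$ be locally asymptotically normal at $\theta_0$, with Fisher information $I>0$. If $(T_n)$ is regular at $\theta_0$, then $\sqrt{nI}(T_n-\theta_0)$ converges in distribution to $\Delta+Z$, where $\Delta$ is standard normal and $Z$ is independent of $\Delta$.*

Regularity cannot be omitted at a given point. As Le Cam showed, however, the conclusion holds at almost every point for every estimator sequence that has limit distributions (see [20], Chapter 8). In effect the theorem classifies arbitrary estimators.

The Bayesian theory of semiparametric models has consisted mostly of theorems of the first kind. Let $\tilde I$ be the efficient information and $\hat\theta_n$ an efficient estimator. The Bernstein–von Mises assertion is that
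$$
\Pi\Bigl(\sqrt{n\tilde I}\,(\theta-\hat\theta_n)\in\cdot\Bigm| X_1,\dots,X_n\Bigr)\to N(0,1)\quad\text{weakly, in probability.}\tag{1.1}
$$
Bickel and Kleijn [1] derive (1.1), in total variation, from two properties. One is local asymptotic normality of the likelihood integrated over the nuisance prior (integral LAN). The other is convergence of the marginal posterior at rate $n^{-1/2}$, which they single out as the hardest condition. In their Section 2.2 they ask whether integral LAN can hold with an inefficient score and information, in analogy with Theorem 1.1. They also ask what happens when it fails altogether.

Sufficient conditions for (1.1) have been developed by Castillo [2], Rivoirard and Rousseau [16], Castillo and Rousseau [4], Chae, Kim and Kleijn [5], Ray and van der Vaart [14] and Franssen, Nguyen and van der Vaart [9]. Rosa [17] has recently obtained such theorems by Stein's method. All these results control the change of the prior along a least-favorable direction. Examples in [3, 15, 16] show that natural priors can produce a bias, and Yiu et al. [21] remove it by correcting the posterior. For general priors, Ritov et al. [15] prove $\sqrt n$-consistency at prior-almost every parameter value, provided a uniformly $\sqrt n$-consistent estimator exists. Ghosal, Ghosh and Samanta [11] characterize convergence of posteriors in nonregular parametric models.

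Here we prove a theorem of the second kind for marginal posteriors. No smoothness or invariance is required of the prior, and the true distribution need not be typical under it. We assume contraction of the posterior at rate $o(n^{-1/4})$ and a second-order expansion of the parameter. We then identify all possible limits and show that each of them occurs. The two questions above receive the following answers. Integral LAN can hold with an inefficient score, but, outside exceptional parameter values, not with a different information. When it fails altogether at the parametric rate, it fails by a stationary random factor, and any such factor is possible.

**Notation and conventions.** The sample is $X=(X_1,\dots,X_n)$, its empirical measure is $\mathbb P_n$, and $Pf=\int f\,dP$. Total variation distance is written $\|\cdot\|$. For a measure $\nu$ on $\mathbb R$, the translate by $x$ is $\delta_x*\nu$, the translate with mean zero is $\bar\nu$, and the *tilt* by $y$ is
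$$
\nu^y(dh)=e^{yh}\nu(dh)\Big/\!\int e^{yh}\,d\nu .
$$
Random probability measures are given the weak topology, and $\rightsquigarrow$ denotes convergence in distribution. A sequence $(\nu_n)$ is *tight* if $\nu_n[-M_n,M_n]\to1$ in probability whenever $M_n\to\infty$. A *limit* of a tight sequence is a limit in distribution along a subsequence. Constants $C$ may change from line to line.

## 2. Main results

Let $\mathscr P$ be a dominated model with jointly measurable densities, and let $\theta:\mathscr P\to\mathbb R$ be measurable. Fix $P_0\in\mathscr P$ and put $\theta_0=\theta(P_0)$. The priors $\Pi_n$ are probability measures on $\mathscr P$. They may depend on $n$, need not be of product form, and need not give $\theta$ a density.

### 2.1. Method of proof

Consider one observation $Y\sim N(s,1)$ and an arbitrary prior $M$. The posterior is proportional to $e^{Yh-h^2/2}M(dh)$. Increasing $Y$ by $y$ tilts it by $y$, so the derivative of the posterior mean is the posterior variance. If that mean follows $s$ over a long interval, its average slope is one. Moreover, what is seen from a uniformly chosen point of a long interval hardly changes when the point is shifted.

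We show in three steps that these observations survive in a semiparametric model. In Section 3 we differentiate the expected posterior mean along the least-favorable submodel, one observation at a time. In Section 4 we move along the submodel by exchanging about $\sqrt n$ observations, and prove that this tilts the marginal posterior. The exchanged observations are independent of the others, so no entropy or Donsker condition is needed. Their noise vanishes because the posterior contracts faster than $n^{-1/4}$. In Section 5 we combine tilting with invariance under shifts. The converse is proved in Section 6.

Three ideas are borrowed from the study of disordered systems: the cavity method [19], averaging over a perturbation to force concentration [10], and the tilt symmetry of random field models [18]. It is classical that the sensitivity of a posterior mean to the data is a posterior covariance [8], and that a linear posterior mean characterizes conjugate priors [7].

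### 2.2. Main theorem

There are two assumptions on the model and one on the prior.

**(A1)** *Least-favorable submodel.* There is a family $P_s\in\mathscr P$, $|s|\le\delta$, through $P_0$, with $\theta(P_s)=\theta_0+s$. It has densities $r_s>0$ relative to $P_0$ that are twice continuously differentiable in $s$. A function $\Psi\ge1$ with $P_0\Psi^7<\infty$ bounds $1/r_s$, $|\dot r_s|$ and $|\ddot r_s|$. Finally, $\tilde I=P_0\dot r_0^2>0$.

Put $\psi=\dot r_0/\tilde I$ and $\hat\theta_n=\theta_0+\mathbb P_n\psi$. With $r_P=p/p_0$, define
$$
d(P,Q)^2=P_0\,\Psi\bigl[(r_P-r_Q)^2+(1/r_P-1/r_Q)^2\bigr].
$$
By (A1), $d(P_s,P_u)\le K|s-u|$ for some $K$. If $\psi$, $\Psi$ and the log-likelihood ratios are bounded, then $d$ is equivalent to the Hellinger distance.

**(A2)** *Expansion of the parameter.* There are measurable sets $\mathscr P_n\subset\mathscr P$ such that, for $P\in\mathscr P_n$ with $d(P,P_0)\le\delta$,
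$$
|\theta(P)-\theta_0-P_0(\psi r_P)|\le C\,d(P,P_0)^2 .
$$

Thus $\psi$ plays the role of the efficient influence function, and $\tilde I$ that of the efficient information.

**(A3)** *Posterior contraction.* For some $(w_n)$ with $n^{-1/2}\ll w_n\ll n^{-1/4}$ and every $c>0$,
$$
\inf_{|s|\le w_n}P_s^n\,\Pi_n\bigl(P\in\mathscr P_n,\ d(P,P_s)\le cw_n\bigm|X\bigr)\to1 .
$$

This is the kind of conclusion that the prior mass and testing conditions of [12] deliver. It implies that the posterior concentrates on
$$
G_n=\{P\in\mathscr P_n:\ d(P,P_0)\le(2K+1)w_n\}.
$$
Let $m_n$ and $v_n$ be the mean and variance of $\theta$ under $\Pi_n(\cdot\mid G_n,X)$. The conditioning only removes the influence of the tails. It can be dropped in everything below if $\theta$ is bounded and $P_s^n\Pi_n(G_n^c\mid X)=o(1/n)$ uniformly in $s$.

Let $\mathbf P_n$ be the joint law of $(s,X)$ when $s$ is uniform on $[-w_n,w_n]$ and $X\sim P_s^n$. Expectation under $\mathbf P_n$ is written $\mathbf E_n$. Put $\Delta_n=\sqrt{n\tilde I}(\hat\theta_n-\theta_0-s)$, and let $\pi_n$ be the posterior law of $h=\sqrt{n\tilde I}(\theta-\theta_0-s)$. Convergence of the marginal posterior at the parametric rate means that $(\pi_n)$ is tight.

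The limits are described by two notions.

- A random probability measure $\nu$ with mean zero is *tilt-invariant* if, for every $y$, $\nu^y$ exists almost surely and $\overline{\nu^y}$ has the same law as $\nu$.
- A *stationary multiplier* is a random nonzero measure $M$ on $\mathbb R$, regarded up to a positive factor, such that all its translates have the same law and $\int e^{yh-h^2/2}M(dh)<\infty$ for all $y$.

Examples of stationary multipliers are Lebesgue measure, $e^{Zh}dh$ for any random variable $Z$, $e^{B(h)}dh$ for a two-sided Brownian motion $B$, and a homogeneous Poisson process.

**Theorem 2.1** (Posterior limits for arbitrary priors). *Assume (A1)–(A3). Under $\mathbf P_n$ the following hold.*

*(i) $n\tilde I\,\mathbf E_nv_n\to1$.*

*(ii) The posterior laws of $\sqrt{n\tilde I}(\theta-m_n)$ are tight. Every limit $\nu$ is tilt-invariant and satisfies $E\operatorname{Var}\nu\le1$.*

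*(iii) If $(\pi_n)$ is tight, then every limit $(\Delta,\pi)$ of $(\Delta_n,\pi_n)$ has the form*
$$
\pi(dh)\ \propto\ e^{h\Delta-h^2/2}\,M(dh),\tag{2.1}
$$
*where $\Delta\sim N(0,1)$ and $M$ is a stationary multiplier independent of $\Delta$.*

*(iv) Conversely, assume (A1) and fix $n^{-1/2}\ll w_n\ll n^{-1/4}$. Every law described in (ii), and every law described in (iii), is the limit for some sequence of priors satisfying (A2) and (A3).*

*Proof.* Part (i) is Theorem 3.1, parts (ii) and (iii) are proved in Section 5, and part (iv) is proved in Section 6. ∎

**Corollary 2.2.** *Assume (A1)–(A3).*

*(i) The centered posterior converges to a nonrandom limit if and only if $n\tilde Iv_n$ converges in probability to a constant $\rho$. In that case the limit is $N(0,\rho)$, with $\rho\le1$.*

*(ii) In (2.1), the mean of $\pi$ is $\Delta+Z$ with $Z$ independent of $\Delta$, and $E\operatorname{Var}\pi=1$. If $\pi$ is almost surely normal, then $\pi=N(\Delta+Z,1)$.*

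The same method gives a criterion that involves no averaging.

**Theorem 2.3** (Reduction to the posterior mean). *Assume (A1) and (A2). Suppose that $\Pi_n(G_n\mid X)\to1$ in $P_0$-probability for some $n^{-1/2}\ll w_n\ll n^{-1/4}$. Then (1.1) holds at $P_0$ if and only if $\sqrt n(m_n-\hat\theta_n)\to0$ in $P_0$-probability.*

Some comments are in order. First, equal-tailed credible intervals have length $O_{\mathbf P_n}(n^{-1/2})$ for every prior covered by Theorem 2.1. The parametric rate can therefore fail only because the center escapes. When it does, the intervals do not widen to reflect the error.

Second, for a product prior with a continuous positive density for $\theta$, the multiplier $M$ is the limiting ratio of the integrated likelihood to its efficient LAN expansion. If integral LAN and the parametric rate hold with some score and information, then $\pi$ is normal. By Corollary 2.2(ii), the information is then the efficient one, and the score is the efficient score plus independent noise. Theorem 7.1 shows that this noise can be nonzero.

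Third, averaging over $s$ plays the role of "almost every" in Le Cam's version of Theorem 1.1, and it cannot be dropped (Section 7.1). It is unnecessary in part (iii) when the posterior is regular, in the sense that $(\Delta_n,\pi_n)$ has the same limit law under $P_{y/\sqrt n}$ for every $y$. The proof then applies with $s=0$.

Finally, the exponent $1/4$ cannot be relaxed (Section 7.3). We treat real $\theta$ and weak convergence only. The theorems do not say which multiplier belongs to a given prior. That takes a calculation of the kind done in Section 7.2.

## 3. The posterior variance

In Sections 3–6 we transform $\theta$ affinely, so that $\theta_0=0$ and $\tilde I=1$, and hence $\psi=\dot r_0$. We write $\varepsilon$ for a sufficiently large constant multiple of $w_n$, so that $\sqrt n\varepsilon^2\to0$. The function
$$
\varphi(x)=(x-1)^2+(1/x-1)^2
$$
is convex on $(0,\infty)$, because $\varphi''(x)=2+6x^{-4}-4x^{-3}\ge15/8$.

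We have $|\dot r_u-\psi|\le|u|\Psi$, and $P_0\Psi|r_P-1|\le C\varepsilon$ on $G_n$. With (A2), this gives, uniformly over $P\in G_n$ and $|u|\le w_n$,
$$
P_0\Psi\varphi(r_P)\le\varepsilon^2,\qquad|\theta(P)|\le C\varepsilon,\qquad P_0\bigl(\dot r_u(r_P-1)\bigr)=\theta(P)+O(\varepsilon^2).\tag{3.1}
$$
On $G_n$ the ratios $r_P$ are positive $P_0$-almost everywhere. So the posterior conditioned on $G_n$ is almost surely well defined as soon as $\Pi_n(G_n)>0$.

Since $P_0(\psi r_s)=s+O(s^2)$, we also have $|\theta(P)-s|\le Cd(P,P_s)+C\varepsilon^2$ on $G_n$. By (A3) and the bound $|\theta|\le C\varepsilon$, the function $A(s)=P_s^nm_n$ satisfies
$$
\sup_{|s|\le w_n}|A(s)-s|=o(w_n).\tag{3.2}
$$

**Theorem 3.1** (Variance identity). *Under (A1)–(A3), $n\mathbf E_nv_n\to1$.*

*Proof.* Let $\langle\cdot\rangle$ denote expectation under $\Pi_n(\cdot\mid G_n,X_1,\dots,X_{n-1})$. Let $\operatorname{cov}$ be the corresponding covariance and $v$ the corresponding variance of $\theta$. Put $\bar r(x)=\langle r_P(x)\rangle$. By Bayes's formula,
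$$
m_n=\langle\theta\rangle+\operatorname{cov}\bigl(\theta,r_P(X_n)\bigr)/\bar r(X_n).
$$
The statistic $m_n$ is bounded and symmetric in the observations, and $P_0\dot r_s=0$. Differentiation under the integral therefore gives
$$
A'(s)=n\,P_s^{n-1}\!\int\dot r_s(x)\,\frac{\operatorname{cov}(\theta,r_P(x))}{\bar r(x)}\,dP_0(x).\tag{3.3}
$$
Write $1/\bar r=1+(1/\bar r-1)$. By (3.1), the first term contributes
$$
\operatorname{cov}\bigl(\theta,\,P_0(\dot r_s(r_P-1))\bigr)=v+O(\varepsilon^2\sqrt v)
$$
to the inner integral. For the second, Jensen's inequality gives
$$
P_0\Psi(1/\bar r-1)^2\le P_0\Psi\varphi(\bar r)\le\langle P_0\Psi\varphi(r_P)\rangle\le\varepsilon^2.\tag{3.4}
$$
By the Cauchy–Schwarz inequality, its contribution is at most
$$
\sqrt v\;P_0\bigl[\Psi\,\langle(r_P-1)^2\rangle^{1/2}\,|1/\bar r-1|\bigr]\le\varepsilon^2\sqrt v .
$$
Since $n\varepsilon^2\sqrt v\le\sqrt n\varepsilon^2(1+nv)$, we conclude that, uniformly in $|s|\le w_n$,
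$$
A'(s)=(1+o(1))\,nP_s^{n-1}v+o(1).
$$
Integration over $[-w_n,w_n]$ and (3.2) show that $n\mathbf E_nv\to1$.

It remains to restore the last observation. Put $g=\theta-\langle\theta\rangle$ and $t_P=r_P(X_n)/\bar r(X_n)$. Then $v_n=\langle g^2t_P\rangle-\langle g(t_P-1)\rangle^2$ and $\langle|t_P-1|\rangle\le2$. Hence
$$
|v_n-v|\le3\langle g^2|t_P-1|\rangle .
$$
Now $t_P-1=(r_P-1)+(1/\bar r-1)+(r_P-1)(1/\bar r-1)$ and $r_s\le2\Psi$. By (3.1) and (3.4), the expectation of $|t_P-1|$ over $X_n\sim P_s$ is at most $C\varepsilon$. Thus $\mathbf E_n|v_n-v|\le C\varepsilon\,\mathbf E_nv$. ∎

## 4. Posteriors under perturbation of the sample

Let $\mu(X)$ be the law of $\sqrt n\theta$ under $\Pi_n(\cdot\mid G_n,X)$. In this section only (A1), (A2) and $\Pi_n(G_n)>0$ are used.

**Theorem 4.1** (Tilting). *Fix $y\ne0$, and let $s$ and $s'=s+y/\sqrt n$ lie in $[-w_n,w_n]$. There are a coupling of $X\sim P_s^n$ and $X'\sim P_{s'}^n$, and a random probability measure $\lambda$ of compact support, such that the following hold uniformly in $s$.*

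*(a) $\|\mu(X)-\lambda\|+\|\mu(X')-\lambda^y\|=o_P(1)$.*

*(b) $\int e^{yh}\,d\mu(X)=O_P(1)\int e^{yh}\,d\lambda$.*

*(c) $E\iint\bigl(y(h-h')\bigr)^+\mu(X)(dh)\,\mu(X')(dh')\le C$.*

*(d) $\sqrt n\bigl(\hat\theta_n(X')-\hat\theta_n(X)\bigr)=y+o_P(1)$.*

*Proof.* Put $D=r_{s'}-r_s=\int_s^{s'}\dot r_u\,du$ and $\tau=P_0D^+=P_0D^-$. Then $\sqrt n\tau\to|y|P_0|\psi|/2>0$. The probability measures $R_\pm$ with $P_0$-densities $D^\pm/\tau$ therefore satisfy $dR_\pm/dP_0\le C\Psi$.

Independently for each $i$, proceed as follows. With probability $1-\tau$, draw $X_i=X_i'$ from the $P_0$-density $(r_s\wedge r_{s'})/(1-\tau)$. Otherwise draw $X_i\sim R_-$ and $X_i'\sim R_+$ independently. Let $N\sim\operatorname{Bin}(n,\tau)$ count the exchanged observations. Let $\mathscr F$ be generated by their indices and by the common observations.

For $P\in G_n$ put $c_\pm(P)=R_\pm r_P$. By (3.1),
$$
R_\pm\varphi(r_P)\le C\varepsilon^2,\qquad|c_\pm(P)-1|\le C\varepsilon.\tag{4.1}
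$$
Define $\mathscr F$-measurable probability measures on $G_n$ by
$$
Q_\pm(dP)\ \propto\ c_\pm(P)^N\prod_{i\text{ common}}r_P(X_i)\ \Pi_n(dP),
$$
and let $\lambda$ be the law of $\sqrt n\theta$ under $Q_-$. The conditioned posteriors given $X$ and $X'$ are proportional to $W_-Q_-$ and $W_+Q_+$, where
$$
W_-(P)=\prod_{i\text{ exchanged}}\frac{r_P(X_i)}{c_-(P)},\qquad W_+(P)=\prod_{i\text{ exchanged}}\frac{r_P(X_i')}{c_+(P)} .
$$

*Proof of (a).* Given $\mathscr F$, each $W_\pm(P)$ has mean one and variance at most $e^{CN\varepsilon^2}-1$, by (4.1). Also $N\varepsilon^2=o_P(1)$. By Fubini's theorem, $\int|W_\pm-1|\,dQ_\pm=o_P(1)$. So the two posteriors are within $o_P(1)$ of $Q_-$ and $Q_+$ in total variation.

Next, $\log(c_+/c_-)=c_+-c_-+O(\varepsilon^2)$, and by (3.1),
$$
n\tau(c_+-c_-)=nP_0\bigl(D(r_P-1)\bigr)=y\sqrt n\,\theta(P)+O(\sqrt n\varepsilon^2).
$$
It follows that
$$
\sup_{G_n}\bigl|N\log(c_+/c_-)-y\sqrt n\,\theta\bigr|\le e_n:=C\bigl(N\varepsilon^2+|N-n\tau|\varepsilon+\sqrt n\varepsilon^2\bigr).\tag{4.2}
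$$
Since $n\tau\varepsilon^2\to0$, we have $e_n=o_P(1)$. The binomial moment generating function also gives $Ee^{Ce_n}=O(1)$. By (4.2), the law of $\sqrt n\theta$ under $Q_+$ has a density relative to $\lambda^y$ that lies between $e^{-2e_n}$ and $e^{2e_n}$. This proves (a).

*Proof of (b) and (c).* Let $P,P'\in G_n$. Using $1/r-1=-(r-1)+(r-1)(1-1/r)$ and (4.1), we find
$$
R_\pm(r_P/r_{P'})=1+c_\pm(P)-c_\pm(P')+O(\varepsilon^2).
$$
Hence $E[W_\pm(P)/W_\pm(P')\mid\mathscr F]\le e^{CN\varepsilon^2}$. By Jensen's inequality, $1/\!\int W_\pm\,dQ_\pm\le\int W_\pm^{-1}dQ_\pm$. Together with (4.2), this gives the inequalities of measures
$$
E[\mu(X)\mid\mathscr F]\le e^{Ce_n}\lambda,\qquad E[\mu(X')\mid\mathscr F]\le e^{Ce_n}\lambda^y .
$$
The first implies (b). Given $\mathscr F$, the two samples are independent. With $z=y(h-h')$,
$$
\iint z^+\,\lambda(dh)\lambda^y(dh')=\iint z^+e^{-z}\,\lambda^y(dh)\lambda(dh')\le1 .
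$$
So the left side of (c) is at most $Ee^{Ce_n}$.

*Proof of (d).* The statistic in (d) has mean $\sqrt nP_0(\psi D)=y+o(1)$. Its variance is at most $2P_0(\psi^2|D|)=O(n^{-1/2})$. ∎

Tilting is not continuous in the weak topology, but the relation in (a) does pass to the limit.

**Lemma 4.2.** *In Theorem 4.1, let $(a_n)$ be random variables such that $\delta_{-a_n}*\mu(X)$ and $\delta_{-a_n}*\mu(X')$ are tight. Then every joint limit $(\nu,\nu')$ satisfies $\nu'=\nu^y$ almost surely, and $\int e^{y(h-a_n)}d\mu(X)=O_P(1)$.*

*Proof.* Put $\lambda_n=\delta_{-a_n}*\lambda$ and $C_n=\int e^{yh}d\lambda_n$. By (a), $(\lambda_n,\lambda_n^y)\rightsquigarrow(\nu,\nu')$ along the subsequence. By Skorokhod's representation, we may take this convergence to be almost sure. For continuous $f$ of compact support,
$$
C_n\int f\,d\lambda_n^y=\int fe^{yh}\,d\lambda_n .
$$
Choosing $f\ge0$ equal to one on a large interval shows that $C_n$ converges to a finite positive limit. The display then gives $\nu'=\nu^y$. The last assertion follows from (b) and $C_n=O_P(1)$. ∎

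We also need the likelihood expansion within the submodel.

**Lemma 4.3.** *Under $P_s^n$, uniformly in $|s|\le w_n$, we have $\Delta_n\rightsquigarrow N(0,1)$ and*
$$
\sum_{i=1}^n\log\frac{r_{s+h/\sqrt n}}{r_s}(X_i)=h\bigl(\Delta_n+o_P(1)\bigr)-\tfrac12h^2\bigl(1+o_P(1)\bigr).
$$
*The remainders are uniform over $|s+h/\sqrt n|\le2w_n$.*

*Proof.* We have $P_s\psi=s+o(n^{-1/2})$ and $P_s\psi^2\to1$, and third moments are bounded. This gives the first claim. Put $\ell_u=\log r_u$. By dominated convergence, $P_s(\dot\ell_s-\psi)^2\to0$ and $P_s\sup_{|u|\le2w_n}|\ddot\ell_u-\ddot\ell_0|\to0$. Moreover, $P_s\dot\ell_s=0$ and $\mathbb P_n\ddot\ell_0\to-1$ in probability. Now apply Taylor's theorem. ∎

## 5. Limits of the marginal posterior

Fix $y\ne0$. Draw $s$ uniformly among the points for which both $s$ and $s'=s+y/\sqrt n$ lie in $[-w_n,w_n]$, and then draw $(X,X')$ as in Theorem 4.1. Because $\sqrt nw_n\to\infty$,
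$$
\text{the laws of }(s,X)\text{ and }(s',X')\text{ are within }o(1)\text{ of }\mathbf P_n\text{ in total variation.}\tag{5.1}
$$
By (A3), conditioning on $G_n$ does not affect the limits of the posterior.

*Proof of Theorem 2.1(ii).* The measures $\nu_n(X)=\overline{\mu(X)}$ are tight by Theorem 3.1 and Chebyshev's inequality. Let $\nu$ be a limit. Since the variances are bounded in probability, $\nu$ has mean zero. Fatou's lemma gives $E\operatorname{Var}\nu\le1$.

Put $B_n=\sqrt n(m_n(X')-m_n(X))$. Then $EB_n$ is the average over $s$ of $\sqrt n(A(s')-A(s))$. The integral telescopes, leaving two end intervals of length $|y|/\sqrt n$. By (3.2), $EB_n\to y$. By Theorem 4.1(c) and Jensen's inequality, $E(yB_n)^-\le C$. Hence $E|B_n|=O(1)$.

Along a further subsequence, $(\nu_n(X),\nu_n(X'),B_n)\rightsquigarrow(\nu,\nu',B)$. By (5.1), $\nu'$ has the law of $\nu$. Lemma 4.2, with $a_n=\sqrt n\,m_n(X)$, gives $\nu^y=\delta_B*\nu'$. Since $\nu'$ has mean zero, $\overline{\nu^y}=\nu'$. ∎

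*Proof of Theorem 2.1(iii).* Now let $\nu_n(X)$ be the conditioned posterior law of $\sqrt n(\theta-\hat\theta_n)$. It depends on $X$ but not on $s$, and $\|\pi_n-\delta_{\Delta_n}*\nu_n\|=o_P(1)$. Suppose that $(\Delta_n,\nu_n)\rightsquigarrow(\Delta,\nu)$.

Let $\Phi$ be bounded and continuous. By Lemma 4.3, the likelihood ratio of $P_{s'}^n$ to $P_s^n$ converges in law to $e^{y\Delta-y^2/2}$. It is uniformly integrable, because this limit has mean one. So (5.1) gives
$$
E\,\Phi(\nu)=E\,\Phi(\nu)\,e^{y\Delta-y^2/2}\qquad\text{for all }y .
$$
By uniqueness of Laplace transforms, $\nu$ is independent of $\Delta$.

Next apply Lemma 4.2 with $a_n=\sqrt n\hat\theta_n(X)$. By Theorem 4.1(d), every joint limit of $(\nu_n(X),\nu_n(X'))$ has the form $(\nu,\delta_{-y}*\nu^y)$. Hence, by (5.1),
$$
\delta_{-y}*\nu^y\text{ has the law of }\nu,\text{ for every }y.\tag{5.2}
$$
Put $M_0(dh)=e^{h^2/2}\nu(dh)$. Then
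$$
(\delta_{-y}*\nu^y)(dh)\propto e^{-h^2/2}(\delta_{-y}*M_0)(dh).
$$
So (5.2) says precisely that $M_0$ is a stationary multiplier. Finally,
$$
\pi=\delta_\Delta*\nu\ \propto\ e^{-(h-\Delta)^2/2}M(dh),\qquad M=\delta_\Delta*M_0 .
$$
Given $\Delta$, the measure $M$ has the law of $M_0$, up to a positive factor. It is therefore independent of $\Delta$. ∎

*Proof of Corollary 2.2.* For a limit $\nu$, let $m(y)$ be the mean of $\nu^y$. It is the derivative of $\log\int e^{yh}d\nu$, and $m'(y)=\operatorname{Var}\nu^y$.

(i) Lemma 4.2 with $y=\pm1$ shows that $\int e^{|h|}d\overline{\mu(X)}=O_P(1)$. So the variances converge jointly with the measures. If $\operatorname{Var}\nu=\rho$ is constant, then tilt invariance gives $m'(y)=\rho$ for all $y$. Hence $\nu=N(0,\rho)$, and both implications follow.

(ii) Here $\nu$ satisfies (5.2), and $Z=m(0)$. The variables $m(1)-1$ and $m(0)$ have the same law, and their difference is at least $-1$. Truncate both at $\pm L$ and let $L\to\infty$. Monotone convergence of the positive and negative parts shows that the difference has mean zero. Thus
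$$
E\operatorname{Var}\nu=\int_0^1E\,m'(y)\,dy=1 .
$$
If $\nu=N(Z,V)$, then $m(y)-y=Z+(V-1)y$. Its law is free of $y$ only if $V=1$ almost surely. ∎

*Proof of Theorem 2.3.* By Lemma 4.3, $P_{y/\sqrt n}^n$ is contiguous to $P_0^n$. So the concentration on $G_n$, and each of the two properties in the theorem, carries over from $P_0$ to every $P_{y/\sqrt n}$. Let $\nu_n$ be as in the proof of Theorem 2.1(iii).

We first show that either property makes $(\nu_n)$ tight under every $P_{y/\sqrt n}$. For (1.1) this is clear. Suppose that $m_n$ is efficient, and couple the samples at $s=0$ and $s'=y/\sqrt n$. By Theorem 4.1(d), the difference of the means of $\mu(X')$ and $\mu(X)$ tends to $y$. With Theorem 4.1(c) and $|z|=2z^+-z$, this gives
$$
\iint|h-h'|\,\mu(X)(dh)\,\mu(X')(dh')=O_P(1).
$$
By Jensen's inequality, both measures are tight around their means, and hence around $\sqrt n\hat\theta_n$.

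Now apply Lemma 4.2 at the point $y/\sqrt n$, with steps $\pm1$. It shows that $\int e^{|h|}d\nu_n=O_P(1)$ under every $P_{y/\sqrt n}$. So the means converge jointly with the measures. If (1.1) holds, it follows that $\sqrt n(m_n-\hat\theta_n)\to0$.

Conversely, let $m_n$ be efficient and let $\nu$ be a limit of $\nu_n$ under $P_0$. By Lemma 4.2 and Theorem 4.1(d), $\delta_{-y}*\nu^y$ is a limit under $P_{y/\sqrt n}$, so it has mean zero. Thus, almost surely, $m(y)=y$ for all rational $y$. Hence $\nu=N(0,1)$. ∎

## 6. Priors with prescribed limits

We prove Theorem 2.1(iv), using priors supported on $\mathscr P_n=\{P_u:|u|\le2w_n\}$. This set is contained in $G_n$. It satisfies (A2), because $P_0(\psi r_u)=u+O(u^2)$, which also gives $d(P_u,P_0)\ge c|u|$.

Call a nonzero measure $\lambda$ *$T$-periodic* if all its tilts exist and $\lambda^{y+T}=\delta_T*\lambda^y$ for all $y$. We first realize such measures, and then approximate the given laws by them.

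**Lemma 6.1** (Periodic limits). *Let $\lambda$ be $T$-periodic and let $Y$ be uniform on $[0,T]$. There are priors satisfying (A3) for which the posterior of $\sqrt n(\theta-\hat\theta_n)$ converges in distribution to $\delta_{-Y}*\lambda^Y$. The centered posterior converges in distribution to $\overline{\lambda^Y}$.*

*Proof.* Put $M(dh)=e^{h^2/2}\lambda(dh)$. Periodicity says that $\delta_T*M$ is a constant multiple of $M$. Hence the masses of successive intervals of length $T$ form a geometric sequence. Let $\Pi_n$ be the law of $P_u$ when $\sqrt nu$ is drawn from $M$, restricted to $|u|\le2w_n$ and normalized.

Under $P_s^n$, the posterior of $h=\sqrt n(u-s)$ is proportional to the likelihood ratio in Lemma 4.3 times $M(\sqrt ns+dh)$. Up to a factor, the latter measure depends only on $\sqrt ns$ modulo $T$, and it grows at most exponentially. Dominated convergence therefore shows that the posterior of $\sqrt n\theta$ differs from $\lambda^{\sqrt n\hat\theta_n}$ by $o_P(1)$, both in total variation and in mean. This holds uniformly in $|s|\le w_n$, which gives (A3).

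Under $\mathbf P_n$, the variable $\sqrt n\hat\theta_n=\sqrt ns+\Delta_n$ is asymptotically uniform modulo $T$. The map $y\mapsto\delta_{-y}*\lambda^y$ is continuous with period $T$, and so is its mean. Both claims follow. ∎

**Lemma 6.2** (Gluing). *Let $L\ge1$, $J\in\mathbb N$ and $T=JL$. For $j\in\mathbb Z$, let $\nu_j$ be probability measures with all exponential moments, $I_j$ compact intervals, and $x_j$ real numbers. Assume that $\nu_{j+J}=\nu_j$, $I_{j+J}=I_j$ and $x_{j+J}=x_j+T$. Assume also that $x_{j+1}+I_{j+1}$ lies to the right of $x_j+I_j$, at distance at least one. Then there is a $T$-periodic $\lambda$ such that, for all $j$ and $0\le t\le L$,*
$$
\|\lambda^{jL+t}-\delta_{x_j}*\nu_j^t\|\le\nu_j^t(I_j^c)+2e^{-t}+2e^{t-L}.\tag{6.1}
$$

*Proof.* Let $\kappa_j$ be the restriction of $\nu_j$ to $I_j$. If this restriction vanishes, take instead a unit mass at the left end of $I_j$. Put
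$$
\lambda_j(dh)=C_je^{-jLh}(\delta_{x_j}*\kappa_j)(dh),\qquad f_j(y)=\log\int e^{yh}d\lambda_j .
$$
Choose $C_j>0$ recursively so that $f_j$ and $f_{j+1}$ agree at $(j+1)L$. Let $\lambda=\sum_j\lambda_j$.

The supports are separated, so $f_{j+1}'-f_j'\ge1$. At $y=jL+t$ it follows that
$$
f_i-f_j\le\begin{cases}t-L-(i-j-1)L,&i>j,\\-t-(j-i-1)L,&i<j.\end{cases}
$$
Thus $\sum_{i\ne j}e^{f_i-f_j}\le2e^{-t}+2e^{t-L}$. Since $\lambda_j^{jL+t}=\delta_{x_j}*\kappa_j^t$, this proves (6.1).

Finally, $\lambda_{j+J}$ is a constant multiple of $e^{-Th}(\delta_T*\lambda_j)$. The matching rule makes that constant independent of $j$. Hence $\lambda$ is $T$-periodic. ∎

*Proof of Theorem 2.1(iv).* By a diagonal argument, the set of attainable limit laws is closed under weak convergence. It therefore suffices to approximate the given law by those of Lemma 6.1.

Consider first a stationary multiplier $M$. Let $\nu\propto e^{-h^2/2}M$, so that (5.2) holds. Draw $\nu_0,\dots,\nu_{J-1}$ independently from the law of $\nu$, extend periodically, and take $I_j=[0,L-1]$ and $x_j=jL$. Write $Y=jL+t$, where $j$ and $t$ are independent and uniform.

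By the law of large numbers and (5.2), for almost every draw, the law of $\delta_{-t}*\nu_j^t$ converges to that of $\nu$ as $J\to\infty$. The average of the right side of (6.1) converges to at most
$$
\frac1L\int_0^LE\,\nu\bigl([-t,L-1-t]^c\bigr)\,dt+\frac4L .
$$
This vanishes as $L\to\infty$. So the law of $\delta_{-Y}*\lambda^Y$ approximates that of $\nu$. The joint limit with $\Delta_n$ is then (2.1), by the proof of part (iii).

Now let $\nu$ be tilt-invariant with $\rho=E\operatorname{Var}\nu\le1$. Dilation preserves tilt invariance, so by approximation we may assume that $\rho<1$. Draw the $\nu_j$ as before. Let $b_j$ be the mean of $\nu_j^L$, and put $I_j=[-\sqrt L,\,b_j+\sqrt L]$.

We have $Eb_j=\rho L$, so $E|I_j|+1<L$ for large $L$. For large $J$, therefore, $\sum_{0\le j<J}(|I_j|+1)\le JL$, and admissible $x_j$ exist. For $0\le t\le L$, the mean of $\nu_j^t$ lies in $[0,b_j]$. Chebyshev's inequality gives $E\nu_j^t(I_j^c)\le1/L$. So the average of (6.1) is at most $5/L+o(1)$ as $J\to\infty$.

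The average of $\operatorname{Var}\nu_j^t$ tends to $\rho$, and that of $\operatorname{Var}\lambda^Y$ equals one by periodicity. Two probability measures at total variation distance $\gamma\le1/2$ have means that differ by at most $\sqrt{2\gamma}$ times the sum of their standard deviations. Hence $\overline{\lambda^Y}$ and $\overline{\nu_j^t}$ are weakly close in probability when $L$ and then $J$ are large. The law of the latter converges to that of $\nu$. ∎

## 7. Examples

### 7.1. Partial linear regression

Let $Y=\theta U+\eta(V)+e$, where $e\sim N(0,1)$ is independent of $(U,V)$. Assume that $U$, $\theta$ and the nuisance functions are uniformly bounded. Put $W=U-E[U|V]$ and assume that $\tilde I=EW^2>0$.

The submodel $(\theta_0+s,\ \eta_0-sE[U|V])$, assumed to lie in the model, has $r_s=\exp(seW-s^2W^2/2)$. So (A1) holds with $\Psi=Ce^{C|e|}$. For general $P$, let $g=(\theta-\theta_0)U+(\eta-\eta_0)(V)$. Then $r_P=\exp(eg-g^2/2)$, and
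$$
P_0(\psi r_P)=E(Wg)/\tilde I=\theta-\theta_0 .
$$
Thus (A2) holds with no remainder. Moreover, $d$ is bounded by a multiple of the $L_2$-distance between regression functions. Theorem 2.1 applies to every prior whose posterior contracts in $L_2$ at rate $o(w_n)$, uniformly over $|s|\le w_n$. No relation between the prior and the smoothness of $E[U|V]$ is needed beyond this.

The model also shows why averaging is necessary. Take a product prior with a continuous positive density for $\theta$ and a nuisance atom at $\eta_0$. By Doob's theorem, for almost every $\theta_0$ the posterior mass of that atom tends to one. The posterior for $\theta$ is then asymptotically normal with variance $1/(nEU^2)$. This is smaller than $1/(n\tilde I)$ unless $E[U|V]=0$. In particular, the support condition on the nuisance prior in Theorem 7.1 of [1] does not by itself suffice for (1.1).

### 7.2. Symmetric location

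The priors of Section 6 depend on $n$ and are built for the purpose. Nonclassical limits also arise from fixed product priors with Gaussian nuisance.

We observe $n$ independent copies of a shifted even signal in white noise. In Fourier coordinates, one observation is
$$
(\eta_ke^{ik\theta}+\xi_k)_{k\ge1}.
$$
Here $\eta_k$ is real, and the real and imaginary parts of the $\xi_k$ are independent standard normal variables. The parameter $\theta$ has a continuous positive prior density on a compact interval of length less than $\pi$, with $\theta_0$ in its interior. Independently, the $\eta_k$ have independent $N(0,\sigma_k^2)$ priors.

Assume that $\eta_{0,1}\ne0$ and $\sum k^2|\eta_{0,k}|<\infty$. The efficient information is $\tilde I=\sum k^2\eta_{0,k}^2$. Sufficient conditions for (1.1) in this model were given in [2]. The following statements hold at the fixed true parameter.

**Theorem 7.1.** *Let $\sigma_k^2=c^2k^{-2\alpha-1}$ with $\alpha>3/4$. The marginal posterior is within $o_P(1)$ in total variation of $N(\tilde\theta_n,1/(n\tilde I))$, where the center behaves as follows.*

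*(i) If $\alpha>1$, then $\tilde\theta_n$ is efficient.*

*(ii) If $\alpha=1$, then $\sqrt{n\tilde I}(\tilde\theta_n-\hat\theta_n)\rightsquigarrow Z\sim N(0,c^2/(3\tilde I))$, independently of $\Delta$.*

*(iii) If $\alpha<1$, then $n^{(4\alpha-1)/(4\alpha+2)}(\tilde\theta_n-\theta_0)$ has a nondegenerate normal limit.*

*Alternatively, let $\sigma_k^2=k^{-2}$ for $k=k_j=2^{2^j}$, and $\sigma_k^2=k^{-5}$ for all other $k$. Then (2.1) holds along $n=k_j^2$, with*
$$
M(dh)=\exp\bigl\{\tfrac14\mathcal E\cos(2h/\sqrt{\tilde I}+\vartheta)\bigr\}\,dh .
$$
*Here $\mathcal E$ is standard exponential, and $\vartheta$ is independent of it and uniform on $[0,2\pi]$.*

*Proof.* By a shift, take $\theta_0=0$. Write $\sqrt n$ times the $k$th sample mean as $\sqrt n\eta_{0,k}+\zeta_k$, and put $b_k=n\sigma_k^2/(1+n\sigma_k^2)$. Gaussian integration shows that the log integrated likelihood equals $D_n+C_n$ up to a constant, where
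$$
D_n(\theta)=\frac n4\sum b_k\eta_{0,k}^2\cos2k\theta+\frac{\sqrt n}2\sum b_k\eta_{0,k}\operatorname{Re}(\zeta_ke^{-2ik\theta}),
$$
$$
C_n(\theta)=\frac14\sum b_k\operatorname{Re}(\zeta_k^2e^{-2ik\theta}).
$$
By dominated convergence, $D_n/n$ tends to $D(\theta)=\frac14\sum\eta_{0,k}^2\cos2k\theta$ in $C^2$, in probability. On the parameter interval, $D$ has a unique maximum at zero, and $D''(0)=-\tilde I$. Also $D_n'(0)=\sqrt{n\tilde I}(\Delta_n+o_P(1))$, where $\Delta_n=\tilde I^{-1/2}\sum k\eta_{0,k}\operatorname{Im}\zeta_k$.

Put $N=n^{1/(2\alpha+1)}$. The part of $C_n''$ with $2^l\le k<2^{l+1}$ has pointwise standard deviation at most
$$
s_l=C\,2^{5l/2}\min\{1,(N2^{-l})^{2\alpha+1}\}.
$$
By hypercontractivity, its $p$th moment norm is at most $C_ps_l$. A trigonometric polynomial of degree $q$ has supremum at most $Cq^{1/p}$ times its $L_p$-norm (Nikol'skii's inequality). So the expected supremum of this part is at most $C_p2^{l/p}s_l$. Choose $p$ with $5/2+1/p<2\alpha+1$ and sum over $l$. This gives
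$$
\sup|C_n''|=O_P(N^{5/2+1/p})=o_P(n).
$$
As $C_n$ is periodic with mean zero, $(D_n+C_n)/n\to D$ in $C^2$. Laplace's method now gives the normal approximation around the maximizer $\tilde\theta_n$, and
$$
\tilde\theta_n=(1+o_P(1))\,\frac{D_n'(0)+C_n'(0)}{n\tilde I}.
$$

The variable $C_n'(0)=\frac12\sum kb_k\operatorname{Im}\zeta_k^2$ has variance
$$
\sum k^2b_k^2\sim N^3\int_0^\infty x^2(1+x^{2\alpha+1}/c^2)^{-2}\,dx .
$$
It is asymptotically normal by Lyapunov's theorem. It is asymptotically independent of $\Delta_n$, because any finite set of coordinates contributes negligibly to it. For $\alpha=1$ the integral equals $c^2/3$. Statements (i)–(iii) follow by comparing $N^3$ with $n$.

For the last prior, split $C_n$ into three parts. The terms $k=k_i$ with $i>j$ are uniformly $O_P(1/n)$. The term $k=k_j$ has $b_k=1/2$ and equals $\frac18\operatorname{Re}(\zeta_{k_j}^2e^{-2i\sqrt n\theta})$, which is $\log(dM/dh)$ at $h=\sqrt{n\tilde I}\theta$. The remaining terms have second derivative uniformly $o_P(n)$ and first derivative at zero $o_P(\sqrt n)$. This follows from the case $\alpha=2$ and from $k_{j-1}=n^{1/4}$. Hence the posterior is asymptotically the efficient normal law reweighted by the bounded density of $M$. Finally, $\zeta_{k_j}$ is asymptotically independent of $\Delta_n$. ∎

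In case (ii), integral LAN holds with the efficient information and the inefficient score $\Delta+Z$, and credible intervals undercover. In case (iii) their coverage tends to zero. Both failures come from a prior that is too rough. The sum $\sum k^2b_k^2$ responsible for them also governs the second-order risk of penalized likelihood estimators in this model [6].

### 7.3. Sharpness of the exponent

Observe $n$ copies of $(\beta_k+\xi_k)_{k\ge1}$, with independent real standard normal noise. Let $\theta=\beta_1+\sum_{k\ge2}\beta_k^2$, and let $P_0$ correspond to $\beta=0$. The submodel $\beta=(s,0,\dots)$ satisfies (A1). Assumption (A2) holds because $d(P,P_0)^2\ge\|\beta\|_2^2$.

Give $\beta_1$ a standard normal prior. Independently, put $\beta_k=\pm t/n$ for $2\le k\le n^2+1$, with independent fair signs and with $\sqrt n\,t^2$ uniform on $[0,1]$. Set the other coordinates to zero. The posterior contracts at rate $n^{-1/4}$ along the submodel.

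Given $t$, the likelihood ratio of the coordinates $k\ge2$ has mean one and second moment $\cosh(t^2/n)^{n^2}=1+O(1/n)$. So the posterior of $t$ merges with its prior. The posterior of $\sqrt n(\theta-\hat\theta_n)$ therefore converges to the convolution of $N(0,1)$ with the uniform law on $[0,1]$. This limit is nonrandom, is not normal, and has variance $13/12$. Conclusions (i)–(iii) of Theorem 2.1 all fail at the rate $n^{-1/4}$.
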